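\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathrm g}
\newcommand{\h}{\mathrm h}
\newcommand{\bg}{\mathbf g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\numberwithin{equation}{section}

\title[Periodic solutions to the Yamabe problem]{Infinitely many periodic solutions to the Yamabe problem via a subcritical equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

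\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Piccione that certain noncompact products, such as $\Sph^m\times\R^d$, $m\geq2$, $d\geq1$, and $\Sph^m\times\Hyp^d$, $2\leq d<m$, carry infinitely many periodic conformal metrics of constant scalar curvature. Earlier proofs rely on the solution of the Yamabe problem on closed manifolds. Ours uses only the direct method for a subcritical equation and one bump function. It also produces pairwise nonhomothetic metrics, without the Ferrand--Obata Theorem.
\end{abstract}

\maketitle

\section{Introduction}

A solution to the Yamabe problem on a Riemannian manifold is a complete conformal metric whose scalar curvature is constant. Closed manifolds always have one, by the work of Yamabe~\cite{yamabe}, Trudinger~\cite{trudinger}, Aubin~\cite{aubin} and Schoen~\cite{schoen}, whereas noncompact manifolds may have none~\cite{jin}. A solution on a noncompact manifold is called \emph{periodic} if it descends to a compact quotient. Throughout, manifolds are connected and have positive dimension.

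The purpose of this note is to give a simpler proof of the following theorem of Bettiol and Piccione~\cite[Thm.~1.1]{bp}.

\begin{mainthm}\label{thm:sym}
Suppose that $(M,\g)$ is closed, that $\scal_\g$ is a positive constant, and that $(N,\h)$ is a simply-connected symmetric space of noncompact or Euclidean type with $\scal_\g+\scal_\h>0$. Then the Yamabe problem on $(M\times N,\g\oplus\h)$ has infinitely many periodic solutions.
\end{mainthm}

Its best known application \cite[Cor.~1.2]{bp} concerns the complement of a round subsphere. The cases $k=0$ and $k=1$ go back to \cite{schoen89} and \cite{bps}, respectively.

\begin{maincor}\label{cor:sing}
If $0\leq k<(n-2)/2$, then the Yamabe problem on $\Sph^n\setminus\Sph^k$, with the round metric, has infinitely many periodic solutions.
\end{maincor}

As in \cite{bp}, both statements are deduced from a more general one \cite[Thm.~1.3]{bp}, in which $(\widetilde\Sigma,\widetilde\h)$ is the universal covering of $(\Sigma,\h)$.

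\begin{mainthm}\label{thm:gen}
Suppose that $(M,\g)$ and $(\Sigma,\h)$ are closed, that their scalar curvatures are constant, with $\scal_\g>0$, and that the profinite completion of $\pi_1(\Sigma)$ is infinite. Then, for every $\lambda>\max\{0,-\scal_\h/\scal_\g\}$, the Yamabe problem on $(M\times\widetilde\Sigma,\g\oplus\lambda\widetilde\h)$ has infinitely many periodic solutions.
\end{mainthm}

The proof in \cite{bp}, which extends arguments of Hebey and Vaugon~\cite{hv}, builds a tower of finite coverings inductively. At each level it takes a Yamabe metric, and uses Aubin's inequality to show that this metric is new. It therefore invokes the full solution of the Yamabe problem, whose locally conformally flat case, the one arising in Corollary~\ref{cor:sing}, rests on the Positive Mass Theorem. The same is true of the later treatments by Andrade, Case, Piccione and Wei~\cite{acpw-gen,acpw}. That method also applies to manifolds that are not products, but for the theorems above it is more than one needs.

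We look instead for conformal factors that are constant along $M$. They solve a \emph{subcritical} equation on the second factor, so Rellich's Theorem gives a minimizing solution $u$ on every finite covering $\Sigma'$ of $\Sigma$. A bump function placed on a single sheet bounds $\int_{\Sigma'}u^p$ independently of $\Sigma'$, where $p$ is the Yamabe exponent. Hence the positive number $\min u$ tends to zero as the number of sheets grows, and there must be infinitely many different solutions. This is the whole argument. It involves no critical Sobolev embedding, no sharp constant, no Positive Mass Theorem, and no inductive construction.

The same bound gives more than Theorem~\ref{thm:gen} asserts. Two metrics are \emph{homothetic} if one is isometric to a constant multiple of the other.

\begin{mainthm}\label{thm:distinct}
The solutions in Theorems~\ref{thm:sym} and~\ref{thm:gen} and in Corollary~\ref{cor:sing} can be chosen pairwise nonhomothetic, and such that only finitely many of them descend to any given compact quotient.
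\end{mainthm}

The existence of infinitely many nonhomothetic solutions, conjectured in \cite{bp} for $\Sph^n\setminus\Sph^k$, was first proved in \cite{acpw-gen,acpw} by means of the Ferrand--Obata Theorem on conformal groups. Here it follows by looking at the sectional curvature where $u$ attains its minimum.

The ingredients of our proof have precedents. Minimization among functions of one factor is due to Akutagawa, Florit and Petean~\cite[Prop.~2.2]{afp}, and is essentially Yamabe's subcritical problem, see \cite[\S4]{lp}. It has been used for multiplicity on closed products, for instance in \cite{petean}. Playing an energy bound against the volume of coverings is the idea of \cite{hv,bp}, and recalls the use of bounds on critical values to distinguish subharmonics~\cite{rab}. That the bound need not be sharp is noted in \cite{acpw-gen}. Our contribution is to observe that these elementary tools suffice, and that $\min u$ alone tells the solutions apart. The separate bifurcation theorem of \cite{bp} is not discussed here.

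In Section~\ref{sec:sub} we solve the subcritical equation. Section~\ref{sec:mult} contains the proofs of Theorems~\ref{thm:sym} and~\ref{thm:gen} and Corollary~\ref{cor:sing}. Theorem~\ref{thm:distinct}, which is not needed for them, is proved in Section~\ref{sec:distinct}.

\section{Subcritical Yamabe problem}\label{sec:sub}

Let $\bg$ be a metric with constant scalar curvature $s>0$ on a manifold of dimension $n\geq3$, let $\Delta$ be its nonnegative Laplacian, and set
\[
p=\frac{2n}{n-2},\qquad c=\frac{4(n-1)}{(n-2)\,s}.
\]
For smooth $u>0$, the metric $u^{p-2}\bg$ has scalar curvature $s\,u^{1-p}(c\,\Delta u+u)$, see \cite[\S1]{lp}. This equals $s$ if and only if
\begin{equation}\label{eq:main}
c\,\Delta u+u=u^{p-1}.
\end{equation}
If $\bg$ is a product metric and $u$ depends on only one factor, then \eqref{eq:main} is an equation on that factor, whose dimension is less than $n$.

To solve it, we need three textbook facts about a closed Riemannian manifold $Y$ of dimension $d$, see \cite[\S2]{lp} and \cite{gt}. Here $1<r<\infty$ and $1\leq t\leq\infty$.
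\begin{enumerate}
\item[(a)] The inclusion $H^1\subset L^r$ is compact if $\frac1r>\frac12-\frac1d$. Moreover, $W^{2,r}\subset L^t$ if $\frac1t>\frac1r-\frac2d$, and $W^{2,r}\subset C^1$ if $r>d$.
\item[(b)] A weak solution $u\in H^1$ of $c\,\Delta u+u=f$ lies in $W^{2,r}$ if $f\in L^r$, and in $C^{k+2,\alpha}$ if $f\in C^{k,\alpha}$, $0<\alpha<1$.
\item[(c)] If $u\in C^2$ satisfies $u\geq0$ and $c\,\Delta u+u\geq0$, then $u>0$ or $u\equiv0$.
\end{enumerate}
Define
\[
\mu(Y)=\inf\left\{\int_Y c\,|\nabla v|^2+v^2\ :\ v\in H^1(Y),\ \int_Y|v|^p=1\right\}.
\]
The following is the standard existence result mentioned in the Introduction. We include its proof.

\begin{proposition}\label{prop:exist}
If $d<n$, then \eqref{eq:main} has a smooth positive solution $u$ on $Y$ with $\int_Yu^p=\mu(Y)^{n/2}$.
\end{proposition}

\begin{proof}
Take a minimizing sequence, which we may assume nonnegative by passing to absolute values. It is bounded in $H^1$, and $\frac1p=\frac12-\frac1n>\frac12-\frac1d$. By (a), a subsequence converges weakly in $H^1$ and strongly in $L^p$. By weak lower semicontinuity, the limit $v\geq0$ is a minimizer. Thus $\mu=\mu(Y)$ is positive, and $c\,\Delta v+v=\mu\,v^{p-1}$ weakly. Then $u=\mu^{1/(p-2)}v$ is a weak solution of \eqref{eq:main}, and $\int_Yu^p=\mu^{p/(p-2)}=\mu^{n/2}$.

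Fix $0<\delta<\frac2d-\frac2n$. If $u\in L^t$ with $p\leq t<\infty$, then (b) gives $u\in W^{2,r}$, where
\[
\frac1r=\frac{p-1}t\leq\frac1t+\frac{p-2}p=\frac1t+\frac2n.
\]
By (a), $u\in L^{t'}$ with $\frac1{t'}=\max\{\frac1t-\delta,0\}$. Starting from $t=p$, finitely many such steps give $u\in L^\infty$. By (b) and (a), $u$ and hence $u^{p-1}$ are $C^1$, so $u\in C^{2,\alpha}$. Finally, $u$ is positive by (c), and then smooth by (b).
\end{proof}

\section{Multiplicity of solutions via large coverings}\label{sec:mult}

\subsection{Profinite completion}
The profinite completion $\widehat G$ of a group $G$ is the inverse limit of the quotients $G/\Gamma$ by normal subgroups of finite index. If $\widehat G$ is infinite, then these indices are unbounded. Otherwise, a subgroup $\Gamma$ of maximal index among them would equal its intersection with each of the others, and $\widehat G=G/\Gamma$ would be finite.

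\subsection{Multiplicity of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Rename $\lambda\h$ as $\h$. The hypothesis on $\lambda$ says that $\bg_0=\g\oplus\widetilde\h$ has constant scalar curvature $s>0$. Since $\scal_\g>0$, we have $\dim M\geq2$. Thus $n=\dim M+\dim\Sigma$ is at least $3$ and exceeds $\dim\Sigma$. Let $p$ and $c$ be as in Section~\ref{sec:sub}.

Choose normal subgroups $\Gamma_j$ of $G=\pi_1(\Sigma)$ with finite indices $k_j\to\infty$, and let $\Sigma_j=\widetilde\Sigma/\Gamma_j$ be the corresponding $k_j$-sheeted Riemannian coverings of $\Sigma$. Let $u_j>0$ be the solution on $\Sigma_j$ given by Proposition~\ref{prop:exist}.

Fix a smooth function $\psi$ supported in a small ball of $\Sigma$, with $\int_\Sigma|\psi|^p=1$. Copy $\psi$ onto one sheet of $\Sigma_j$ over this ball, and extend it by zero. This test function shows that $\mu(\Sigma_j)\leq E:=\int_\Sigma c\,|\nabla\psi|^2+\psi^2$ for all $j$. Therefore
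\begin{equation}\label{eq:key}
0<k_j\Vol(\Sigma)\,(\min u_j)^p\leq\int_{\Sigma_j}u_j^p\leq E^{n/2}.
\end{equation}

Regard $u_j$ as a function on $M\times\widetilde\Sigma$, and set $\bg_j=u_j^{p-2}\,\bg_0$. This metric has scalar curvature $s$ by \eqref{eq:main}. It descends to $M\times\Sigma_j$, so it is periodic and complete. By \eqref{eq:key}, the numbers $\min u_j$ are positive and tend to zero, so infinitely many of the $\bg_j$ are distinct. As they have the same nonzero scalar curvature, distinct ones are not constant multiples of each other.
\end{proof}

\subsection{Symmetric spaces}
As in \cite{bp}, two classical results supply the compact quotients. By Borel~\cite[Thm.~A]{borel}, every symmetric space of noncompact type has a discrete group of isometries acting freely and cocompactly. By Malcev's Theorem, see \cite[\S7.6]{ratcliffe}, a finitely generated group $G$ of complex matrices is residually finite, that is, $G\to\widehat G$ is injective.

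\begin{proof}[Proof of Theorem~\ref{thm:sym}]
If $N=\R^d$, let $G=\Z^d$. Otherwise, let $G$ be the intersection of Borel's group with the identity component of $\Iso(N)$. This component has finite index and trivial center, so $G$ is cocompact and its adjoint representation is faithful. In both cases, $G$ is a linear group and is the fundamental group of the closed manifold $\Sigma=N/G$. It is therefore finitely generated, and it is infinite because $N$ is noncompact. By Malcev's Theorem, $\widehat G$ is infinite. Now apply Theorem~\ref{thm:gen} with $\lambda=1$.
\end{proof}

\subsection{Singular Yamabe problem}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Stereographic projection from a point of $\Sph^k$ identifies $\Sph^n\setminus\Sph^k$ conformally with $\R^n\setminus\R^k$. If $r$ is the distance to $\R^k$ and $y\in\R^k$, then
\[
\frac{\g_{\mathrm{flat}}}{r^2}=\g_{\Sph^{n-k-1}}+\frac{\dd r^2+\dd y^2}{r^2}
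\]
is the product metric of $\Sph^{n-k-1}\times\Hyp^{k+1}$, where $\Hyp^1=\R$. Its scalar curvature is $(n-1)(n-2k-2)>0$, and $n-k-1\geq2$. Hence Theorem~\ref{thm:sym} applies.
\end{proof}

\section{Distinguishing the solutions}\label{sec:distinct}

We keep the notation of the proof of Theorem~\ref{thm:gen}. All the solutions obtained above are of the form $\bg_j$, so Theorem~\ref{thm:distinct} follows from the next two propositions.

\subsection{Curvature}

\begin{proposition}
A subsequence of $(\bg_j)$ is pairwise nonhomothetic.
\end{proposition}

\begin{proof}
Let $\kappa$ denote the supremum of the sectional curvatures of a metric. Then $\kappa(\bg_j)<\infty$ by periodicity, and $\kappa(\g)>0$ because $\scal_\g>0$. Let $y\in\widetilde\Sigma$ be a minimum point of $u_j$. The slice $M\times\{y\}$ is totally geodesic for $\bg_0$, and $\dd u_j$ vanishes along it, so it is also totally geodesic for $\bg_j$. Its induced metric is $u_j(y)^{p-2}\g$. By the Gauss equation and \eqref{eq:key},
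\[
\kappa(\bg_j)\geq\kappa(\g)\,(\min u_j)^{2-p}\longrightarrow\infty.
\]
Pass to a subsequence along which $\kappa(\bg_j)$ increases strictly. Its members have different values of the homothety invariant $\kappa/\scal$.
\end{proof}

\subsection{Periods}
The following averaging over deck transformations is similar to one used in \cite[\S3]{acpw}.

\begin{proposition}
Only finitely many $\bg_j$ descend to any given compact quotient $Z$ of $M\times\widetilde\Sigma$.
\end{proposition}

\begin{proof}
Otherwise, after passing to a subsequence, all $\bg_j$, $j\geq1$, descend to $Z$. Then so does $w_j=u_j/u_1$. Since $\bg_1$ and $\bg_j=w_j^{p-2}\bg_1$ both have scalar curvature $s$, the function $w_j$ solves \eqref{eq:main} on $(Z,\bg_1)$. The Sobolev inequality on this closed $n$-manifold gives a constant $S$, independent of $j$, such that
\[
\|w_j\|_p^2\leq S\int_Zc\,|\nabla w_j|^2+w_j^2=S\,\|w_j\|_p^p.
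\]
Hence $\Vol(Z,\bg_j)=\|w_j\|_p^p\geq S^{-n/2}$.

Every $\bg_1$-ball in $M\times\widetilde\Sigma$ of radius greater than $\diam(Z,\bg_1)$ projects onto $Z$, and $\bg_1$ is uniformly equivalent to $\bg_0$. So there is $R>0$ such that $M\times B$ projects onto $Z$ for every ball $B\subset\widetilde\Sigma$ of radius $R$. For all such balls and all $j$, it follows that
\[
\int_Bu_j^p\geq\varepsilon:=S^{-n/2}/\Vol(M).
\]
Fix one such $B$. As $G$ acts properly discontinuously, there is $\ell<\infty$ such that each point lies in $\gamma B$ for at most $\ell$ elements $\gamma\in G$. Denoting indicator functions by $\chi$, we obtain from \eqref{eq:key} that
\[
k_j\,\varepsilon\leq\sum_{\Gamma_j\gamma\in\Gamma_j\backslash G}\ \int_{\gamma B}u_j^p=\int_{\Sigma_j}\Big(\sum_{\gamma\in G}\chi_{\gamma B}\Big)u_j^p\leq\ell\,E^{n/2}.
\]
This contradicts $k_j\to\infty$.
\end{proof}

\end{document}
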